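\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\def\R{{\bf R}}
\def\Z{{\bf Z}}
\def\Q{{\bf Q}}
\def\F{{\bf F}}
\def\Lm{\Lambda}
\def\Om{\Omega}
\def\ep{\epsilon}
\def\cri{{\rm cr}}
\def\Hom{{\rm Hom}}
\def\ol#1{\overline{#1}}
\def\hb{\hfill$\Box$}
\title{Closed geodesics on positively curved\\ Finsler projective spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
{\it Let $M$ be ${\bf CP}^m$ or ${\bf HP}^m$ with $m\ge2$, or the Cayley plane. We show that a Finsler metric on $M$ with reversibility $\lambda$ and flag curvature $\theta^2\left(\frac{\lambda}{\lambda+1}\right)^2<K\le1$ has at least $\dim M$ prime closed geodesics. Here $\theta<1$ is explicit, and no non-degeneracy is assumed. If the number of prime closed geodesics is finite, the energy functional is equivariantly perfect, and a homological count of these geodesics gives exactly the number found in Katok's examples. In particular, a bumpy metric in this class has either infinitely many prime closed geodesics or exactly Katok's number of non-alternating ones.}
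\end{abstract}

\section{Introduction and main results}

We study the number of closed geodesics of Finsler metrics that need not be reversible. A closed geodesic is {\it prime} if it is not an iterate $c^r(t)=c(rt)$ with $r\ge2$. Prime closed geodesics that differ by a shift of the parameter are identified. We write $L(c)$, $i(c)$ and $P_c$ for the length, the Morse index and the linearized Poincar\'e map of $c$, and $\hat i(c)=\lim_r i(c^r)/r$ for its mean index. The metric is {\it bumpy} if all closed geodesics are non-degenerate. In that case a prime $c$ is called {\it alternating} if $i(c^2)-i(c)$ is odd, which requires $P_c$ to have an eigenvalue in $(-\infty,-1)$. The {\it reversibility} of $F$ is $\lambda=\max\{F(-X)\mid F(X)=1\}$.

Katok \cite{Kat} found Finsler metrics with finitely many prime closed geodesics on all compact rank one symmetric spaces; see also \cite{Zil2}. The numbers are
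$$2\left[\tfrac{n+1}2\right]\ \text{on }S^n,\quad m(m+1)\ \text{on }{\bf CP}^m,\quad 2m(m+1)\ \text{on }{\bf HP}^m,\quad 24\ \text{on }{\bf CaP}^2 .$$
Two questions have guided the subject since then. The first, going back to Anosov \cite{Ano}, is whether there can be fewer. The second is whether there can be more, without there being infinitely many.

On $S^2$ both are answered \cite{BaL,CGHHL}. In higher dimensions W. Wang \cite{Wan} found $[\frac{n+1}2]$ closed geodesics under Rademacher's pinching condition $\left(\frac\lambda{\lambda+1}\right)^2<K\le1$; see \cite{DoD,DuX} for later progress. By the sphere theorem \cite{Rad2}, this condition excludes the projective spaces other than ${\bf RP}^n$. For these spaces, Katok's number is known to be a lower bound for bumpy metrics under curvature or index conditions \cite{DLW,GGM}. For degenerate pinched metrics, the method of \cite{Rad3} gives about half the dimension. The upper bounds known to us assume in advance that all indices have the same parity \cite{AbM}. For Riemannian metrics the existence of infinitely many closed geodesics has recently been announced \cite{OAI,CDZ}, by arguments that depend on reversibility.

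Throughout this paper $M$ is ${\bf CP}^m$ or ${\bf HP}^m$ with $m\ge2$, or ${\bf CaP}^2$ with $m=2$. Thus $H^*(M;\Z)=\Z[x]/(x^{m+1})$, where $d=\deg x$ is $2$, $4$ or $8$, and Katok's number is $\frac12dm(m+1)$. We put
$$n=\dim M=dm,\qquad D=n+d-2,\qquad \theta=1-\frac{m-1}{(m+1)(n-1)}<1,$$
and consider the pinching condition
\begin{equation}\label{1.1}
\theta^2\left(\frac\lambda{\lambda+1}\right)^2<K\le1 .
\end{equation}
It defines an open set of metrics, up to scaling. This set contains the symmetric metric, for which $\lambda=1$ and $\frac14\le K\le1$, and the Katok metrics near it.

Our results are as follows. The rational critical modules $\ol C_*$ are recalled in Section 2.

{\bf Theorem 1.1.} {\it Every Finsler metric on $M$ satisfying (\ref{1.1}) has at least $\dim M$ prime closed geodesics.}

{\bf Theorem 1.2.} {\it If a metric satisfying (\ref{1.1}) has only finitely many prime closed geodesics, then $\dim M$ of them have pairwise incommensurable lengths. For at least $\dim M-1$ of them, $P_c$ has an eigenvalue $e^{\pi i\mu}$ with $\mu$ irrational.}

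{\bf Theorem 1.3.} {\it If a metric satisfying (\ref{1.1}) has only finitely many prime closed geodesics, then $\ol C_q(c^r)=0$ for all $c$, all $r$ and all even $q$. Hence all rational $S^1$-equivariant Morse inequalities are equalities. Moreover, for every sufficiently divisible $T$,
$$\sum_{c\ {\rm prime}}\dim\ol C_*(c^T)=\tfrac12\,dm(m+1).$$}

{\bf Theorem 1.4.} {\it A bumpy metric satisfying (\ref{1.1}) has infinitely many prime closed geodesics, unless all of them have odd index and exactly $\frac12dm(m+1)$ of them are non-alternating.}

{\bf Remark 1.5.} The curvature enters only once. Since $M$ is simply connected and of even dimension, $0<\delta\le K\le1$ implies $\hat i(c)\ge\sqrt\delta\,\frac{\lambda+1}\lambda(n-1)$, by \cite{Rad2} and Lemma 2 of \cite{Rad3}. So (\ref{1.1}) gives
\begin{equation}\label{1.2}
\hat i(c)>n-\frac{2m}{m+1}=\frac m{m+1}\,D\qquad\text{for every closed geodesic }c .
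\end{equation}
We prove all four theorems under (\ref{1.2}) alone.

{\bf Remark 1.6.} These results fall short of a full answer to the two questions in two respects. For degenerate metrics we obtain $\dim M$ distinct closed geodesics, and Katok's number only as a count with multiplicities. (The number $\dim M$ is the cup-length bound for the space of geodesics of the symmetric metric.) For bumpy metrics we do not exclude additional alternating closed geodesics. The same difficulty occurs for star-shaped hypersurfaces \cite{CGG2}.

The plan of the proof follows Shelukhin \cite{She} and \c Cineli, Ginzburg and G\"urel \cite{CGG1}. One finds a bounded quantity that cannot decrease under iteration, and evaluates it at a common return time of all closed geodesics. In \cite{CGG1} the total homology vanishes, and the evaluation uses a gap in the indices. Neither is available here. Our quantity is the number $f(t)$ of independent odd-dimensional classes of a sublevel set that die in the loop space. Where $f$ is maximal, Smith theory also restricts the levels at which the surviving classes appear. Together with (\ref{1.2}), this places an invertible class of Rabinowitz loop homology and its inverse at almost opposite levels, and forces $f=0$. To separate $\dim M$ geodesics we then compare two different return times by an equivariant loop product.

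We write $\F_p$ for the field with $p$ elements and $\Z_p\subset S^1$ for the subgroup of order $p$. The generator of $H^2(BS^1)$ and its restrictions are denoted by $u$.

\section{Critical point theory for closed geodesics}

Let $\Lm$ be the space of $H^1$ loops in $M$, with the energy $E$ and the usual $S^1$-action. Let $\Om\subset\Lm$ consist of the loops based at a fixed point. For $t>0$ put
$$\Lm^t=\{E<t^2/2\},\qquad \Om^t=\Om\cap\Lm^t .$$
A closed geodesic of length $t$ is then a critical point at level $t$. The inclusion of $\Lm^t$ into the set of loops of length $<t$ is a homotopy equivalence, and likewise for $\Om^t$ (cf. \cite{GoH}). We use the length whenever loops are concatenated. Levels are taken to be regular unless they are called critical, so the sublevel sets have finitely generated homology. By $t-$ and $t+$ we mean levels just below and just above $t$.

Coefficients lie in a field. The {\it critical value} $\cri(z)$ of a non-zero class $z\in H_*(\Lm)$ is the infimum of the $t$ for which $z$ comes from $H_*(\Lm^t)$, and similarly for $\Om$. Rotation of cycles defines an operator $\Delta$ of degree one on the homology of every $S^1$-invariant pair. We also write $x$ for the pull-back of $x\in H^d(M)$ under $\gamma\mapsto\gamma(0)$.

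For a closed geodesic $c^r$ of length $t$, let $C_*(c^r)$ and $\ol C_*(c^r)$ be the ordinary and the $S^1$-equivariant homology of the pair $(\Lm^t\cup S^1\cdot c^r,\Lm^t)$.

{\bf Proposition 2.1.} (cf. \cite{GrM,Rad1,BaL,Lon}) {\it Suppose there are finitely many prime closed geodesics. Then $H_*(\Lm^{t+},\Lm^{t-})$ is the direct sum of the $C_*(c^r)$ with $rL(c)=t$, compatibly with $\Delta$, and similarly in equivariant homology. There is an even integer $T$ such that for every prime $c$ and every $r$:

(i) $C_q(c^r)=0$ unless $r\hat i(c)-(n-1)\le q\le r\hat i(c)+n$.

(ii) $\dim C_*(c^r)$ is finite and, for a given field, depends only on $c$ and $\gcd(r,T)$.

(iii) The Poincar\'e polynomial of $C_*(c^r)$ is $1+z$ times a polynomial with non-negative coefficients. The class $x$ acts as zero on $C_*(c^r)$.

(iv) If $r$ is invertible in the field, then $u$ acts as zero on $\ol C_*(c^r)$ and $C_q=\ol C_q\oplus\ol C_{q-1}$. The operator $\Delta$ maps the first summand of $C_q$ isomorphically onto the second summand of $C_{q+1}$.

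(v) If $c^r$ is non-degenerate, then over $\Q$ the module $\ol C_*(c^r)$ is $\Q$ in degree $i(c^r)$ when $i(c^r)-i(c)$ is even, and is zero otherwise.}

Statements (iii) and (iv) express that the local pair is a bundle over the circle $S^1/\Z_r$.

Next we recall the global homology. For an integer $\ell$ not divisible by $m+1$, write $\ell=k(m+1)+j$ with $1\le j\le m$. We use $\ell$ and $(k,j)$ interchangeably as subscripts.

{\bf Theorem 2.2.} (\cite{Zil1,CJY,Hep,CaM}) {\it Suppose $m+1$ is invertible in the field. Then $H_*(\Lm)$ has a basis consisting of the class of a point and classes $a_\ell,b_\ell$ with $\ell>0$, $(m+1)\nmid\ell$, where
$$\deg a_{k,j}=kD+dj-1,\qquad \deg b_{k,j}=kD+dj .$$
Up to signs:

(i) $\Delta a_\ell=\ell\,b_\ell$ and $\Delta b_\ell=0$.

(ii) $x\cap a_{k,j}=a_{k,j-1}$ and $x\cap b_{k,j}=b_{k,j-1}$ for $j\ge2$.

(iii) For the Chas--Sullivan product, $b_{k,m}\bullet a_{k',j}=a_{k+k',j}$ and $b_{k,m}\bullet b_{k',j}=b_{k+k',j}$.

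(iv) Let $Z_k$ be the sublevel set of the symmetric metric just above its $k$-fold geodesics. Then $H_*(Z_k)$ injects into $H_*(\Lm)$. The image is spanned by the point, the $a_{k',j}$ with $k'<k$, and the $b_{k',j}$ with $k'\le k$.

(v) $H_*(\Om)$ has a basis $e_k,e_k'$, $k\ge0$, of degrees $kD$ and $kD+d-1$. Cap product with a generator of $H^{d-1}(\Om)$ maps $e'_k$ to a non-zero multiple of $e_k$.}

The $a_\ell$ are odd and the $b_\ell$ are even. Each $H_q(\Lm)$ has dimension at most one.

We need the following facts on free and based Rabinowitz loop homology. A tilde denotes homology modulo the class of a constant loop, or reduced cohomology.

{\bf Theorem 2.3.} (\cite{CFO,CiO,CHO,Ueb,COS}) {\it Suppose $m+1$ is invertible in the field. For $t\ne0$ with $|t|$ regular there are graded vector spaces $R^t$ and $S^t$. They form direct systems in $t$, with limits $R$ and $S$, and have the following properties.

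(i) There are associative products $R^s_i\otimes R^t_j\to R^{s+t}_{i+j-n}$ and $S^s_i\otimes S^t_j\to S^{s+t}_{i+j}$, compatible with the direct systems. The units are defined at every positive level.

(ii) For $t>0$ there are exact sequences
\begin{gather*}
0\to\tilde H_i(\Lm^t)\to R^t_i\to\tilde H^{1-i}(\Lm)\to0,\\
0\to H_i(\Om^t)\to S^t_i\to H^{1-n-i}(\Om)\to0 .
\end{gather*}
For $t<0$ we have $R^t_i=H^{1-i}(\Lm,\Lm^{-t})$ and $S^t_i=H^{1-n-i}(\Om,\Om^{-t})$. These descriptions are compatible with the direct systems.

(iii) $R$ contains an invertible element $\Theta$ of degree $D+n$, and $S$ contains an invertible element $\vartheta$ of degree $D$.}

These groups are the action-filtered Rabinowitz Floer homologies of the unit cosphere bundle and of a fibre, twisted as in \cite{CHO} when $M$ is not spin. Their construction applies to any Liouville domain. The filtered comparison with loop spaces holds for Finsler metrics by \cite{AbS,GoX}. The groups $R$, $S$ and the elements in (iii) do not depend on the metric, and $\vartheta$ is the image of $\Theta$ under the closed-open map.

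The next proposition extends the resonance theorem of Hingston and Rademacher \cite{HiR}; see also \cite{COS}. Its second step is taken from \cite{CDZ}, where, following \cite{OAI}, the statement is proved for Riemannian metrics over $\F_2$.

{\bf Proposition 2.4.} {\it For every Finsler metric on $M$ and every prime $p\nmid m+1$ there are $\bar c>0$ and $C$ such that, over $\F_p$ and with $\sigma=\bar c/D$:

(a) a class of $\Lm^t$ that vanishes in $\Lm$ vanishes in $\Lm^{t+C}$;

(b) the map $H_q(\Lm^t)\to H_q(\Lm)$ is zero for $t<\sigma q-C$ and onto for $t>\sigma q+C$.}

{\bf Proof.} {\bf Step 1.} {\it The statement holds for $\Om$.}

For $k\in\Z$ let $\kappa_k$ be the infimum of the $t$ such that $\vartheta^k$ comes from $S^t$. This sequence is subadditive, and $\kappa_0=0$. Comparing degrees in Theorem 2.3 (ii) gives
$$\kappa_k=\cri(e_k),\qquad \kappa_{-k}=-\cri(e'_{k-1})\qquad(k\ge1).$$
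By Theorem 2.2 (v) we have $\cri(e'_{k-1})\ge\cri(e_{k-1})$. Hence
$$0\le\kappa_k+\kappa_{-k}\le\kappa_k-\kappa_{k-1}\le\kappa_1 .$$
Let $\bar c=\lim_{k\to+\infty}\kappa_k/k$. Subadditivity gives $\kappa_k\ge k\bar c$ for all $k\in\Z$, and therefore $\kappa_k\le k\bar c+\kappa_1$. Also $\bar c>0$, because each $H_*(\Om^t)$ is finite dimensional. This proves (b).

For (a), let $z\in H_*(\Om^t)$ vanish in $\Om$. Put $C_0=\kappa_1+1$ and let $k$ be the least integer with $k\bar c\ge t+C_0$. Represent $\vartheta^{\pm k}$ by $V_\pm$ at level $\pm k\bar c+C_0$. For small $\ep>0$ the map $S^\ep\to S$ is injective, so $V_-z=0$ in $S^\ep$. The element $V_+V_--1$ lies in the kernel of $S^{2C_0}\to S$. This kernel is finite dimensional, so it dies at a fixed level $C_1$. Thus $z=(V_+V_-)z=V_+(V_-z)=0$ at level $\max\{t+C_1,\,k\bar c+C_0+\ep\}$, which is $t+O(1)$.

{\bf Step 2.} {\it Passage to $\Lm$.}

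For an open set $U\subset M$ let $\Lm_U$ be the space of loops starting in $U$, filtered by length. Call $U$ {\it controlled} if (a) and (b) hold for $\Lm_U$ with the above $\sigma$ and some $C$. Suppose $U$ is convex for an auxiliary Riemannian metric. Conjugation by paths gives a homotopy equivalence between $\Lm_U$ and $\Om$ in which all maps and homotopies add a bounded amount of length. So $U$ is controlled. By induction over a finite convex cover, it suffices to show that $U\cup V$ is controlled if $U$, $V$ and $U\cap V$ are, with a common constant $C$. Let $\partial$ be the Mayer--Vietoris boundary.

Let $z\in H_q(\Lm_{U\cup V})$. Then $\partial z$ lifts to level $\sigma q+C$, and the image of the lift in $\Lm_U$ and $\Lm_V$ dies after a further $C$. So at level $\sigma q+2C$ there is $z'$ with $\partial z'=\partial z$. The difference $z-z'$ comes from $\Lm_U$ and $\Lm_V$, and also lifts to that level. This gives surjectivity.

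Now let $z$ be a class of degree $q$ at level $t$. Suppose $t<\sigma q-2C-\sigma$. Then $\partial z$ dies by level $t+C$, so there $z$ comes from classes of $\Lm_U$ and $\Lm_V$. These die by level $t+2C$, and so does $z$.

Suppose instead that $t\ge\sigma q-2C-\sigma$ and that $z$ vanishes in $\Lm_{U\cup V}$. Again $z$ comes at level $t+C$ from a pair $y$ of classes of $\Lm_U$ and $\Lm_V$. In the limit $y$ is the image of a class of $\Lm_{U\cap V}$, which lifts to level $t+3C+\sigma$. The difference between $y$ and the image of this lift dies after a further $C$, and then $z$ dies too. \hb

\section{Smith theory for iterated loops}

In this section $p$ is an odd prime not dividing $m+1$, the coefficients are $\F_p$, and $G=\Z_p$. The $p$-fold iteration identifies $\Lm^t$ with the fixed set of $G$ in $\Lm^{pt}$, and $Z_k$ with the fixed set in $Z_{pk}$.

Let $(X,Y)$ be an $S^1$-pair, and let $v$ generate $H^1(BG)$. The Leray--Hirsch theorem for the circle bundle between the two Borel constructions gives
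\begin{equation}\label{3.1}
H^*_G(X,Y)=H^*_{S^1}(X,Y)\oplus v\,H^*_{S^1}(X,Y).
\end{equation}

{\bf Lemma 3.1.} {\it Let $Y\subset X$ be sublevel sets, possibly of different metrics, with $Y$ possibly empty. For large $N$ there is a natural isomorphism
$$H^N_{S^1}(X,Y)\cong\bigoplus_{q\equiv N\ ({\rm mod}\ 2)}H^q(X^G,Y^G).$$
In each parity, the dimension of $H_*(X^G,Y^G)$ is at most that of the homology of the complex $(H_*(X,Y),\Delta)$.}

{\bf Proof.} Each sublevel set is $G$-homotopy equivalent to a finite dimensional manifold of broken geodesics. By the localization theorem \cite{Bre} and the five lemma, $H^*_G(X,Y)$ agrees in large degrees with $H^*(X^G,Y^G)\otimes H^*(BG)$. Dividing by $v$ and using (\ref{3.1}) gives the isomorphism. The inequality follows from the Borel spectral sequence, in which $E_2=\F_p[u]\otimes H^*(X,Y)$ and $d_2=u\,\Delta^*$. \hb

Define
$$f(t)=\dim\ker\big(H_{\rm odd}(\Lm^t)\to H_{\rm odd}(\Lm)\big).$$
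Let $A(t)$ and $B(t)$ be the numbers of classes $a_\ell$ and $b_\ell$, respectively, with critical value $<t$. Let $A_p(t)$ and $B_p(t)$ count only those with $p\mid\ell$.

{\bf Proposition 3.2.} {\it For every Finsler metric on $M$, if $t$ and $pt$ are regular, then
\begin{equation}\label{3.2}
f(pt)-f(t)\ \ge\ \max\{\,0,\ A(t)-A_p(pt),\ B_p(pt)-B(t)\,\}.
\end{equation}}

{\bf Proof.} Put $X=\Lm^{pt}$ and $Z=Z_{pk}$, with $k$ so large that $X\subset Z_{pk-1}$. Exactly $mk$ of the indices $\ell<pk(m+1)$ are divisible by $p$.

{\it The first inequality.} By Theorem 2.2 (i) and (iv), the odd part of the $\Delta$-homology of $Z$ has dimension $mk$. This equals $\dim H_{\rm odd}(Z_k)$. So by Lemma 3.1, in large degrees no differential $d_r$ with $r\ge3$ of the spectral sequence of $Z$ is non-zero on the odd part. The same holds for $d_2$, because $\Delta b_\ell=0$.

Fix a large odd $N$. Since every element of $E_r^N(Z)$ is a cycle, the cokernel of $E^N_{r+1}(Z)\to E^N_{r+1}(X)$ is a subquotient of the cokernel of $E^N_r(Z)\to E^N_r(X)$. For $r=2$ the cokernel has dimension $f(pt)$. The rank of a filtered map is at least that of the associated graded map. Hence the cokernel of $H^N_{S^1}(Z)\to H^N_{S^1}(X)$ has dimension at most $f(pt)$. By Lemma 3.1 this is the cokernel of $H^{\rm odd}(Z_k)\to H^{\rm odd}(\Lm^t)$, whose dimension is $f(t)$.

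{\it The second inequality.} The kernel of $\Delta$ on $H_{\rm odd}(X)$ maps into the span of those $a_\ell$ with $p\mid\ell$ that come from $X$. So it has dimension at most $f(pt)+A_p(pt)$. By Lemma 3.1 this number is at least $\dim H_{\rm odd}(\Lm^t)=f(t)+A(t)$.

{\it The third inequality.} The space $H_{\rm even}(Z,X)$ has a subspace of codimension $f(pt)$ spanned by the $b_\ell$ that come from $Z$ but not from $X$. Those with $\ell<pk(m+1)$ and $p\nmid\ell$ lie in the image of $\Delta$. There remain the $m$ classes $b_{pk,j}$ and $mk-B_p(pt)$ others. Lemma 3.1 for $(Z,X)$ now gives
$$m(k+1)-B(t)+f(t)=\dim H_{\rm even}(Z_k,\Lm^t)\le m(k+1)-B_p(pt)+f(pt).\eqno\Box$$

Multiplication by a $p$-th power can be made $G$-equivariant. The construction is the loop space version of an idea familiar from equivariant Floer theory \cite{Sei,ShZ}.

{\bf Lemma 3.3.} {\it Let $\xi\in H_q(\Lm^a)$ with $q$ even. For $s<t$ and $\ep>0$ there is a homomorphism
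$$\Phi:H^G_*(\Lm^t,\Lm^s)\to H^G_{*+p(q-n)}(\Lm^{t+pa+\ep},\Lm^{s+pa+\ep})$$
commuting with $u\,\cap$. If $z\in H_*(\Lm^t)$, then $\Phi$ takes the image of $z$ to the image of a class in $H_*(\Lm^{t+pa+\ep})$ that represents $\pm z\bullet\xi^p$ in $H_*(\Lm)$.}

{\bf Proof.} Let $G$ act on $\Lm\times(\Lm^a)^p$ by rotating the first factor and permuting the others cyclically. The $p$-th tensor power of a cycle representing $\xi$ is invariant, and the shuffle map is equivariant. So $z\mapsto z\times\xi^{\times p}$ is induced by an equivariant chain map.

The evaluation
$$(\gamma,\gamma_0,\dots,\gamma_{p-1})\mapsto\big((\gamma(i/p))_i,(\gamma_i(0))_i\big)\in M^p\times M^p$$
is equivariant. Cap with the pull-back of the equivariant Thom class of the diagonal. This lands in the set where each $\gamma_i(0)$ is close to $\gamma(i/p)$.

On that set define a new loop as follows. On $[\frac ip,\frac{i+1}p]$ it runs, in four equal time intervals, along the short geodesic from $\gamma(i/p)$ to $\gamma_i(0)$, along $\gamma_i$, back to $\gamma(i/p)$, and along $\gamma|_{[i/p,(i+1)/p]}$. This map is equivariant. If the neighbourhood of the diagonal is small, the connecting segments have total length $<\ep$.

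Let $\Phi$ be the composition of these three operations. Each commutes with $u\,\cap$, and each is compatible with the corresponding operation in ordinary homology. In ordinary homology we may slide all the points $i/p$ to $0$, which gives the iterated Chas--Sullivan product. \hb

\section{Proof of the main theorems}

Theorem 1.1 follows from Theorem 1.2. So from now on we assume:

{\bf (F) The metric satisfies (\ref{1.2}) and has only finitely many prime closed geodesics.}

The letter $c$ denotes a prime closed geodesic. Take $T$ from Proposition 2.1; any multiple of it would do as well. Choose $0<\eta<\frac1{2(m+1)}$ with $\hat i(c)/D>\frac m{m+1}+3\eta$ for all $c$. Let $\Gamma\subset\R$ be the group generated by the positive numbers
$$w_c=\frac1{TL(c)}\qquad\text{and}\qquad\frac{\hat i(c)}{DL(c)} .$$
It is free abelian of finite rank. For each $c$ fix $\mu_c\in\Hom(\Gamma,\Z)$ such that $\mu_c(w_{c'})=0$ exactly when $L(c')/L(c)$ is rational.

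Let $p$ be any prime larger than $m+1$, $T$, $2/\eta$ and all $|\mu_c(w_{c'})|$. Coefficients are $\F_p$ unless stated otherwise. Rescale $F$ so that $\bar c=1$ in Proposition 2.4.

{\bf Lemma 4.1.} {\it Let $z$ be $a_\ell$ or $b_\ell$, with $\ell$ sufficiently large. Then $\cri(z)$ is the length of an iterate of some $c$ with $\hat i(c)=DL(c)$, and hence with $L(c)>\frac m{m+1}+3\eta$. Moreover
\begin{equation}\label{4.1}
D\,\cri(z)-(n-1)\le\deg z\le D\,\cri(z)+n,\qquad\Big|\cri(z)-\frac\ell{m+1}\Big|\le2 .
\end{equation}}

{\bf Proof.} We have $\cri(z)=rL(c)$ for some $c^r$ with $C_{\deg z}(c^r)\ne0$. By Propositions 2.1 (i) and 2.4 (b), $r\,|\hat i(c)-DL(c)|$ is bounded independently of $\ell$. Since $r\to\infty$ with $\ell$, and there are finitely many $c$, we get $\hat i(c)=DL(c)$ for large $\ell$. The first part of (\ref{4.1}) is now Proposition 2.1 (i). The second follows from $n\le D$ and $|\deg z/D-\ell/(m+1)|\le1$. \hb

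In particular $1$ is one of the generators of $\Gamma$. Fix $\ep>0$ smaller than $\eta/2$, $1/(2D)$ and all $L(c)/100$. We call $\tau>0$ a {\it return time} if
$$\tau w=\mu(w)+\delta(w)\qquad\text{for all }w\in\Gamma,$$
with $\mu\in\Hom(\Gamma,\Z)$, $\delta\in\Hom(\Gamma,\R)$ and $|\delta|<\ep$. Here $|\delta|$ is the maximum of $|\delta(w)|/w$ over the generators. By Kronecker's theorem, the flow $\tau\mapsto(w\mapsto\tau w)$ on the torus $\Hom(\Gamma,\R)/p\,\Hom(\Gamma,\Z)$ is minimal. Thus:

{\bf (R)} {\it Given a residue class of $\mu$ modulo $p$ and a non-empty open set of $\delta$ with $|\delta|<\ep$, every sufficiently long interval contains a return time with these data.}

For a return time put $k=\mu(1)$ and $r_c=T\mu(w_c)$. Then $|k-\tau|<\ep$. The closed geodesics with length in $[\tau-50\ep,\tau+50\ep]$ are exactly the $c^{r_c}$, and
\begin{equation}\label{4.2}
L(c^{r_c})=\tau-\delta(w_c)/w_c\in(\tau-\ep,\tau+\ep).
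\end{equation}
We write $X_\pm=\Lm^{\tau\pm10\ep}$.

{\bf Lemma 4.2.} {\it Let $\tau$ be a sufficiently large return time, and suppose $f(t)=f(pt)$ for almost all $t\in[\tau-2,\tau+2]$. Then $H_*(X_+)$ and $H_*(X_-)$ inject into $H_*(\Lm)$, with the same images as $H_*(Z_k)$ and $H_*(Z_{k-1})$ respectively.}

{\bf Proof.} {\bf Claim.} {\it We have $\cri(b_{k,m})<\tau+\ep$ and $\cri(a_{k-1,1})>\tau-\ep$.}

Choose a generic $\eta'\in(\eta,2\eta)$ and put $t_\pm=k\pm(\frac m{m+1}+\eta')$. Since $p\eta'>2$, the second part of (\ref{4.1}) gives
\begin{align*}
\cri(b_{p\ell})&<pt_+\quad\text{for }\ell\le k(m+1)+m,\\
\cri(a_{p\ell})&>pt_-\quad\text{for }\ell\ge(k-1)(m+1)+1 .
\end{align*}
So $B_p(pt_+)\ge m(k+1)$ and $A_p(pt_-)\le m(k-1)$. By (\ref{3.2}) and the hypothesis,
\begin{equation}\label{4.3}
B(t_+)\ge m(k+1),\qquad A(t_-)\le m(k-1).
\end{equation}
A geodesic $c$ with $L(c)>\frac m{m+1}+3\eta$ has no iterate with length in $[t_-,\tau-\ep]$ or in $[\tau+\ep,t_+]$. By Lemma 4.1, no $a_\ell$ or $b_\ell$ has its critical value in these intervals.

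Therefore each class counted by $B(t_+)$ has critical value $<\tau+\ep$. By (\ref{4.1}) its degree is at most $kD+n$. There are just $m(k+1)$ classes $b_\ell$ of such degree, and $b_{k,m}$ is one of them. With (\ref{4.3}) this gives the first assertion.

The $m(k-1)$ classes $a_{k',j}$ with $k'\le k-2$ have degree $<kD-n+1$. By (\ref{4.1}) their critical values are $<\tau-\ep$, hence $<t_-$. By (\ref{4.3}) no other $a_\ell$ is counted by $A(t_-)$. So $\cri(a_{k-1,1})\ge t_-$, and hence $\cri(a_{k-1,1})>\tau-\ep$. This proves the Claim.

By Theorem 2.3 (ii), $\Theta^k$ is a non-zero multiple of $b_{k,m}$, and $\Theta^{-k}$ spans $H^{kD-n+1}(\Lm)$, the dual of the line through $a_{k-1,1}$. By the Claim, $\Theta^{\pm k}$ is represented by some $V_\pm\in R^{\pm\tau+\ep}$. The map $R^{2\ep}\to R$ is injective, so $V_+V_-=V_-V_+=1$ in $R^{2\ep}$. For $s=\pm10\ep$ consider
$$R^s\xrightarrow{V_+}R^{\tau+s+\ep}\xrightarrow{V_-}R^{s+2\ep}\xrightarrow{V_+}R^{\tau+s+3\ep}.$$
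Both compositions of two consecutive arrows are maps of the direct system. They cross no critical level, so they are isomorphisms. Hence $V_+$ induces an isomorphism $R^s\cong R^{\tau+s}$ covering multiplication by $\Theta^k$ on $R$.

The space $R$ has a basis $a_\ell,b_\ell$ indexed by all integers $\ell$ not divisible by $m+1$, with degrees as in Theorem 2.2. Here $b_{-\ell}$ and $a_{-\ell}$ are dual to $a_\ell$ and $b_\ell$. Since $M$ is a retract of $\Lm$, the maps $R^{\pm10\ep}\to R$ are injective. The image of $R^{10\ep}$ is spanned by the $b_{k',j}$ with $k'\le0$ and the $a_{k',j}$ with $k'\le-1$. For $R^{-10\ep}$ both bounds are lowered by one. Multiplication by $\Theta^k$ is bijective and raises degrees by $kD$, so it raises $k'$ by $k$. The lemma follows from Theorem 2.3 (ii) and Theorem 2.2 (iv). \hb

{\bf Proposition 4.3.} {\it We have $f(t)=0$ for all $t$. The conclusion of Lemma 4.2 holds for every sufficiently large return time.}

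{\bf Proof.} By Proposition 2.4 (a) we have $f(t)\le\dim H_*(\Lm^{t+C},\Lm^t)$. This is bounded, by (F) and Proposition 2.1 (ii). So $f$ attains its maximum on some open interval $I$. By (\ref{3.2}) it is maximal almost everywhere on each $p^iI$. By (R), for large $i$ the interval $p^iI$ contains $[\tau-2,\tau+2]$ for a large return time $\tau$. Lemma 4.2 gives $f=0$ at the level of $X_+$, so the maximum is zero. The hypothesis of Lemma 4.2 then holds for every $\tau$. \hb

Thus for every large return time,
\begin{equation}\label{4.4}
H_*(X_+,X_-)\ \text{ has the basis }\ a_{k-1,1},\dots,a_{k-1,m},\ b_{k,1},\dots,b_{k,m}.
\end{equation}
The lowest of these degrees is $kD-n+1$ and the highest is $kD+n$.

{\bf Proof of Theorem 1.3.} Proposition 4.3 holds for all large primes. For fixed $t$, the number $f(t)$ is the same over $\Q$ as over $\F_p$ for almost all $p$. So over $\Q$ the map $H_{\rm odd}(\Lm^t)\to H_{\rm odd}(\Lm)$ is injective for every $t$. We now use rational coefficients.

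Suppose $\ol C_q(c^r)\ne0$ with $q$ even, and let $t=rL(c)$. By Proposition 2.1 (iv) there is $y\in H_q(\Lm^{t+},\Lm^{t-})$ with $\Delta y\ne0$. Its boundary is an odd class that vanishes in $\Lm$, so it is zero. Thus $y$ lifts to $z\in H_q(\Lm^{t+})$. Then $\Delta z$ is a non-zero odd class, and so it is non-zero in $H_*(\Lm)$. But $\Delta$ vanishes on $H_{\rm even}(\Lm)$. This contradiction shows that all critical modules lie in odd degrees, and so the equivariant Morse inequalities are equalities.

Take a large return time. No two degrees in (\ref{4.4}) are adjacent, so the rational Betti numbers of $(X_+,X_-)$ are the same as those over $\F_p$. By what we just proved and Proposition 2.1, $H^*_{S^1}(X_+,X_-;\Q)$ lies in odd degrees and has dimension $\sum_c\dim\ol C_*(c^T)$.

Write it as a sum of modules $\Q[u]/(u^s)$. By the Gysin sequence, a summand of length $s$ generated in degree $q$ contributes to ordinary cohomology one class in the odd degree $q$ and one in the even degree $q+2s-1$. So there are $m$ summands, and their total length is
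$$\frac12\sum_{j=1}^m\big(\deg b_{k,j}-\deg a_{k-1,j}+1\big)=\frac{m(D+2)}2=\frac{dm(m+1)}2.\eqno\Box$$

{\bf Proof of Theorem 1.4.} Assume (F). By Proposition 2.1 (v), $\ol C_{i(c)}(c)\ne0$ over $\Q$ for every prime $c$. So $i(c)$ is odd, by Theorem 1.3. As $T$ is even, $i(c^T)$ has the parity of $i(c^2)$. Hence $\dim\ol C_*(c^T)$ is $1$ if $c$ is non-alternating and $0$ otherwise. Now apply the formula in Theorem 1.3. \hb

{\bf Proof of Theorem 1.2.} We return to $\F_p$. Call $c$ {\it visible} if $C_*(c^T)\ne0$. By Proposition 2.1 (ii), this is equivalent to $C_*(c^{r_c})\ne0$ at any return time. Visible geodesics exist, by (\ref{4.4}). A level (\ref{4.2}) will be called visible if it belongs to a visible $c$.

If $L(c)$ and $L(c')$ are commensurable, then $\delta(w_c)/w_c=\delta(w_{c'})/w_{c'}$ for every $\delta$. Choose $\delta_0$ with $|\delta_0|<\ep/2$ for which this equality holds in no other case. Let $c_0$ minimize $\delta_0(w_c)/w_c$ among the visible geodesics. By (R), choose large return times
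\begin{align*}
\tau_1&\quad\text{with }\mu\equiv\mu_{c_0}\ ({\rm mod}\ p)\text{ and }\delta\text{ close to }-\delta_0,\\
\tau'&\quad\text{with }\delta\text{ close to }2\delta_0/p .
\end{align*}
Then $\tau_2=\tau_1+p\tau'$ is a return time with $\mu\equiv\mu_{c_0}$ (mod $p$) and with $\delta$ close to $\delta_0$. Let $k_1$, $k'$ and $k_2=k_1+pk'$ be the corresponding integers.

At both $\tau_1$ and $\tau_2$, the multiplicity $r_c$ is divisible by $p$ exactly when $c^{r_c}$ lies on the level of $c_0$. By (\ref{4.2}), this is the {\it lowest} visible level at $\tau_1$ and the {\it highest} visible level at $\tau_2$.

Let $W_i$ be the pair $(X_+,X_-)$ at $\tau_i$. By (\ref{4.4}), the lowest non-zero group of $H^*_{S^1}(W_i)$ is a line in degree $k_iD-n+1$. Let $\zeta_i$ be a generator.

{\bf Step 1.} {\it We have $u^N\zeta_1\ne0$ for all $N$.}

Let $t$ be the level of $c_0$ at $\tau_1$. By Proposition 2.1 (iii), $H_{\rm odd}(\Lm^{t+},X_-)\ne0$. Since $H_*(X_-)$ injects into $H_*(\Lm)$, these classes lift to $\Lm^{t+}$. Since $f=0$, some $a_{k_1-1,j}$ has critical value $t$. By Theorem 2.2 (ii) we have $\cri(a_{k_1-1,1})\le t$. So $\zeta_1$ restricts non-trivially to $(\Lm^{t+},X_-)$, which has the same equivariant cohomology as $(\Lm^{t+},\Lm^{t-})$.

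The fixed pair of $\Z_p$ in the latter is the pair of sublevel sets around $t/p$. For every $c^{r_c}$ at level $t$, the geodesic $c^{r_c/p}$ lies at level $t/p$, and $T$ divides $r_c/p$. By Proposition 2.1 (ii), the homology of the fixed pair has at least the dimension of $H_*(\Lm^{t+},\Lm^{t-})$. By Lemma 3.1 the Borel spectral sequence degenerates. So $H^*_{S^1}(\Lm^{t+},\Lm^{t-})$ is free over $\F_p[u]$, and Step 1 follows.

{\bf Step 2.} {\it We have $u^N\zeta_2\ne0$ for all $N$.}

By Proposition 4.3 and (\ref{4.2}), the class $b_{k',m}$ is represented by some $\xi\in H_*(\Lm^a)$ with $a=\tau'+\ep/p$. Apply Lemma 3.3 to $W_1$. The target pair is $(\Lm^{\tau_2+12\ep},\Lm^{\tau_2-8\ep})$, which has the same equivariant homology as $W_2$. We obtain a map
$$\Phi:H^{\Z_p}_*(W_1)\to H^{\Z_p}_*(W_2)$$
commuting with $u\,\cap$. By Theorem 2.2 (iii) it sends $a_{k_1-1,1}$ to $\pm a_{k_2-1,1}$. So its dual sends $\zeta_2$ to a non-zero multiple of $\zeta_1$. Step 2 follows from Step 1 and (\ref{3.1}).

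{\bf Step 3.} {\it Let $t$ be the level of $c_0$ at $\tau_2$. Then $H^q_{S^1}(X_+,\Lm^{t-})=0$ for $q<k_2D+n-1$.}

There is no visible level between $t$ and $\tau_2+10\ep$, so this pair has the homology of $(\Lm^{t+},\Lm^{t-})$. Since $f=0$, its even homology is spanned by those $b_{k_2,j}$ that have critical value $t$. Cap product with $x$ strictly lowers critical values, by Proposition 2.1 (iii). Hence
$$\cri(b_{k_2,j})<\cri(b_{k_2,m})\le t\qquad\text{for }j<m .$$
So the even homology lies in degree $k_2D+n$. By Proposition 2.1 (iii), the ordinary homology of the pair vanishes below degree $k_2D+n-1$. The same is then true of its equivariant cohomology.

{\bf Step 4.} {\it Conclusion.}

For $0\le j\le n-2$ the class $u^j\zeta_2$ has degree at most $k_2D+n-3$. By Steps 2 and 3 it restricts non-trivially to $(\Lm^{t-},X_-)$. Let $t_j<t$ be the first critical level such that its restriction to $(\Lm^{t_j+},X_-)$ is non-zero. All multiplicities on the levels of $W_2$ below $t$ are prime to $p$, so $u$ acts as zero on each of these levels, by Proposition 2.1 (iv). Therefore
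$$t_0<t_1<\dots<t_{n-2}<t .$$

Each of these $n$ levels contains some $c^{r_c}$ with $C_q(c^{r_c})\ne0$ for a $q$ within $n$ of $k_2D$. Geodesics of commensurable lengths have the same level (\ref{4.2}). So we have found $n$ prime closed geodesics with pairwise incommensurable lengths.

If $\tau_2$ is large, Proposition 2.1 (i) forces $\hat i(c)=DL(c)$ for each of them, as in Lemma 4.1. Hence at most one has rational mean index. By Long's iteration formula \cite{Lon}, if $\hat i(c)$ is irrational then $P_c$ has an eigenvalue $e^{\pi i\mu}$ with $\mu$ irrational. This proves Theorem 1.2, and with it Theorem 1.1. \hb

\end{document}
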